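\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\uL}{\underline{L}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ac}{\mathbb{A}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{PFH and HF spectral invariants of the sphere\\ via time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G. Chen proved that on the two-sphere the PFH spectral invariant and the HF spectral invariant of a $0$-admissible link, both taken at the unit, differ by at most the total area. In particular, their homogenizations coincide. One of the two inequalities involved was known from his earlier work. To obtain the other, he constructed and computed open-closed morphisms. We give a short proof that does not need these morphisms: the second inequality follows from the first by reversing time in the PFH complex.
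\end{abstract}

\tableofcontents

\section{Introduction and Main results}
Let $\omega$ be an area form on $\Sp$ with total area $1$, and put $S^1=\mathbb R/\mathbb Z$. A \textbf{Hamiltonian function} $H\in C^\infty(S^1\times\Sp)$ determines a vector field by $\omega(X_{H_t},\cdot)=dH_t$. We write $\varphi_H^t$ for its flow. The time-one maps form the group $Ham(\Sp,\omega)$, whose universal cover is $\widetilde{Ham}(\Sp,\omega)$. Fix an integer $d\ge1$. A \textbf{$0$-admissible link} $\uL=L_1\sqcup\dots\sqcup L_d$ is the boundary of $d$ pairwise disjoint closed disks, each of area $1/(d+1)$.

Two Floer theories attach numbers to $H$. The \textbf{periodic Floer homology} (PFH) of M. Hutchings \cite{H1} gives the \textbf{PFH spectral invariant} $c_d^{pfh}(H,\mathfrak e)$ \cite{CHS1,CHS2,EH}. The \textbf{quantitative Heegaard Floer homology} (QHF) of D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini and I. Smith \cite{CHMSS} gives the \textbf{link spectral invariant} $c^{link}_{\uL}(H,\mathbf 1_{\uL})$. Its cylindrical formulation, due to G. Chen \cite{C1}, gives the \textbf{HF spectral invariant} $c_{\uL}(H,e_{\uL})$. The classes $\mathfrak e$, $\mathbf 1_{\uL}$ and $e_{\uL}$ are called the \textbf{units}.

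Restricted to Hamiltonians with $\int H_t\,\omega=0$ for all $t$, each of these invariants descends to a function $c$ on $\widetilde{Ham}(\Sp,\omega)$. Its \textbf{homogenization} at $\varphi\in Ham(\Sp,\omega)$ is $\limsup_{n\to\infty}c(\tilde\varphi^n)/n$, where $\tilde\varphi$ is a lift of $\varphi$. The three homogenizations are written $\mu_d^{pfh}$, $\mu^{link}_{\uL}$ and $\mu_{\uL}$.

In \cite{C1}, Chen bounded the HF spectral invariant from above by the PFH spectral invariant. His subsequent paper \cite{C2} supplies a bound from below, and thereby proves the following.

\begin{thm}[Theorem 1 of \cite{C2}]\label{main}
Let $\uL\subset\Sp$ be a $0$-admissible link with $d$ components. Every $H\in C^\infty(S^1\times\Sp)$ satisfies
\begin{equation}\label{eq:main}
c_d^{pfh}(H,\mathfrak e)-1\le c_{\uL}(H,e_{\uL})\le c_d^{pfh}(H,\mathfrak e),
\end{equation}
and every $\varphi\in Ham(\Sp,\omega)$ satisfies
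\begin{equation}\label{eq:hom}
\mu_{\uL}(\varphi,e_{\uL})=d\,\mu^{link}_{\uL}(\varphi,\mathbf 1_{\uL})=\mu_d^{pfh}(\varphi,\mathfrak e).
\end{equation}
Consequently $\mu_{\uL}(\cdot,e_{\uL})$ depends on the $0$-admissible link only through $d$.
\end{thm}

The proof of the lower bound in \cite{C2} rests on \textbf{open-closed morphisms} from QHF to PFH. These require an index theory, compactness and gluing in a new cobordism, a comparison with continuation maps defined by Seiberg--Witten theory, and a long computation to show that they do not vanish (Sections 4--6 of \cite{C2}).

The purpose of this paper is to prove Theorem \ref{main} without any of these steps. We apply the older upper bound to the \textbf{time reversal}
$$\bar H(t,x):=-H(-t,x)$$
and observe that the PFH complex of $\bar H$ is the linear dual of that of $H$. Since the PFH of the sphere has dimension at most one in each degree, finite-dimensional linear algebra turns the upper bound for $\bar H$ into the lower bound for $H$.

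\paragraph{Coefficients.} As in \cite{C1,C2}, the ground field is $\mathbb F=\mathbb Z/2\mathbb Z$.

\paragraph{Structure of the paper.} Section \ref{prelim} fixes the definitions and states the three results that we quote, namely Propositions \ref{pfh}, \ref{link} and \ref{upper}. None of them depends on \cite{C2}. Section \ref{results} states the duality formula, Section \ref{reversal} proves it, and Section \ref{proofs} deduces Theorem \ref{main}.

\subsection{Preliminaries}\label{prelim}

\subsubsection{Twisted periodic Floer homology}
The flow of $H$ identifies the mapping torus of $\varphi_H^1$ with $Y=S^1\times\Sp$. Its two-form, Reeb vector field and vertical bundle become
$$\omega_H=\omega+dH\wedge dt,\qquad R_H=\partial_t+X_{H_t},\qquad \xi=T\Sp .$$
Assume for now that the periodic orbits of $R_H$ of period at most $d$ are nondegenerate.

\paragraph{Generators.} Fix points $x_i\in L_i$ and let $\gamma_0=\sum_i S^1\times\{x_i\}$ be the reference cycle. A \textbf{PFH generator} is a finite set $\alpha=\{(\alpha_i,m_i)\}$ of distinct embedded periodic orbits with positive multiplicities, of total period $d$, such that $m_i=1$ when $\alpha_i$ is hyperbolic. An \textbf{anchored generator} is a pair $(\alpha,Z)$, where $Z$ is a relative homology class of $2$-chains in $Y$ with $\partial Z=\sum m_i\alpha_i-\gamma_0$. Two anchors of the same $\alpha$ differ by a multiple of $[\Sp]$.

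\paragraph{Action and grading.} These are defined by
\begin{align}
\Ac_H(\alpha,Z)&=\int_Z\omega_H+\sum_{i=1}^d\int_0^1H_t(x_i)\,dt,\label{eq:action}\\
\gr(\alpha,Z)&=c_\tau(Z)+Q_\tau(Z)+\sum_i\sum_{p=1}^{m_i}CZ_\tau(\alpha_i^p).\label{eq:gr}
\end{align}
Here $\tau$ is any trivialization of $\xi$ along the $\alpha_i$, together with a constant trivialization along $\gamma_0$. We recall the three terms of (\ref{eq:gr}) from Section 2 of \cite{H2}.
\begin{itemize}
\item $c_\tau(Z)$ is the signed number of zeros of a generic section of $\xi$ over a surface representing $Z$. On the boundary, the section is required to be nonzero and constant with respect to $\tau$.
\item $Q_\tau(Z)=\#(\dot S\cap\dot S')-\operatorname{lk}_\tau(S,S')$. Here $S$ and $S'$ are generic surfaces in $[-1,1]\times Y$ that represent $Z$ and have boundary $\{1\}\times\alpha-\{-1\}\times\gamma_0$. The first term counts their interior intersections with signs. The second is the total linking number, with respect to $\tau$, of the braids that $S$ and $S'$ trace out near $\alpha$, minus the same quantity near $\gamma_0$.
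\item $CZ_\tau(\alpha_i^p)$ is $2\lfloor p\theta\rfloor+1$ if $\alpha_i$ is elliptic with rotation number $\theta$. It is $pn$ if $\alpha_i$ is hyperbolic and its eigenlines make $n$ half turns.
\end{itemize}
Adding $[\Sp]$ to $Z$ raises $c_\tau$ by $2$ and $Q_\tau$ by $2d$. Hence
\begin{equation}\label{eq:recap}
\gr(\alpha,Z+[\Sp])=\gr(\alpha,Z)+2d+2,\qquad \Ac_H(\alpha,Z+[\Sp])=\Ac_H(\alpha,Z)+1 .
\end{equation}
Let $C_k(H)$ be the $\mathbb F$-vector space with basis the anchored generators of degree $k$. There are finitely many PFH generators, so (\ref{eq:recap}) shows that $C_k(H)$ is finite dimensional. The action of a chain is the largest action of a generator occurring in it.

\paragraph{The differential and the $U$ map.} An almost complex structure $J$ on $\mathbb R_s\times Y$ is \textbf{admissible} for $H$ if it is $\mathbb R$-invariant, $J\partial_s=R_H$, and $J$ restricts to an $\omega$-compatible complex structure on $\xi$. For $J$ in a residual set there is a differential $\partial:C_k(H)\to C_{k-1}(H)$ \cite{H1,HT}. If $\gr(\alpha,Z)-\gr(\beta,Z')=1$, the coefficient $\langle\partial(\alpha,Z),(\beta,Z')\rangle$ is the number of $J$-holomorphic currents from $\alpha$ to $\beta$ in the class $Z-Z'$, up to translation.

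Counting currents through a fixed point, when the degrees differ by two, gives a chain map $U:C_k(H)\to C_{k-2}(H)$. The form $\omega_H$ is nonnegative on $J$-holomorphic curves, so neither $\partial$ nor $U$ increases the action.

\paragraph{PFH of the sphere.} We quote the following standard facts. The invariance statements rely on the Lee--Taubes isomorphism \cite{LT}.

\begin{prop}[\cite{CHS1}, Sections 2--3 of \cite{CHS2}, Example 2.19 of \cite{EH}]\label{pfh}
\leavevmode
\begin{enumerate}
\item The homology of $C_*(H)$ in degree $k$ is $\mathbb F$ if $k\equiv d\pmod 2$, and zero otherwise. The continuation isomorphisms between different choices of $(H,J)$ preserve the degree.
\item The $U$ map is an isomorphism on homology.
\item For $k\equiv d\pmod 2$, the number
$$c_{d,k}(H):=\min\{\Ac_H(z)\mid z\in C_k(H)\text{ is a non-exact cycle}\}$$
does not depend on $J$. It extends to all $H\in C^\infty(S^1\times\Sp)$, continuously in the uniform norm.
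\end{enumerate}
\end{prop}

Thus $c_{d,k}$ is the PFH spectral invariant of the unique nonzero class of degree $k$.

\paragraph{PFH unit.} The nonzero class $\mathfrak e$ is specified in \cite{C1} by means of a $C^2$-small Morse function. For this function it is represented by a sum of generators $(\alpha,Z)$ in which $\alpha$ consists of constant orbits at local maxima, and $Z$ is the product of $S^1$ with $d$ paths joining the points $x_i$ to these maxima.

\subsubsection{Quantitative Heegaard Floer homology}
QHF is the Lagrangian Floer homology of the torus $\operatorname{Sym}^d\uL\subset\operatorname{Sym}^d\Sp$. Its cylindrical formulation $HF(\Sp,\uL)$ has the same generators, but counts holomorphic multisections of $\mathbb R\times[0,1]\times\Sp$. Theorem 1 of \cite{C1} is a filtered isomorphism between the two, and $e_{\uL}$ is the class corresponding to $\mathbf 1_{\uL}$. In each theory, the spectral invariant of a class is the least action of a cycle representing it, except that $c^{link}_{\uL}$ is divided by $d$. Accordingly (Corollary 1.9 of \cite{C1}), we can set
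\begin{equation}\label{eq:ell}
\ell(H):=c_{\uL}(H,e_{\uL})=d\,c^{link}_{\uL}(H,\mathbf 1_{\uL}).
\end{equation}
We use this function only through the next two results.

\begin{prop}[Theorem 1.13 of \cite{CHMSS}]\label{link}
If $b$ is a function of $t$ alone, then $\ell(H+b)=\ell(H)+d\int_0^1b\,dt$. On mean-normalized Hamiltonians, $\ell$ descends to a function on $\widetilde{Ham}(\Sp,\omega)$ satisfying
$$\ell(\operatorname{Id})=0,\qquad \ell(gh)\le\ell(g)+\ell(h).$$
\end{prop}

The paper \cite{CHMSS} is written with complex coefficients, but this proposition is not sensitive to the ground field. On the sphere, the link spectral invariant is the spectral invariant of a monotone Lagrangian torus (Section 7 of \cite{CHMSS}). For such invariants, R. Leclercq and F. Zapolsky prove the properties above over general ground rings, including $\mathbb F$ (Section 1.1 of \cite{LZ}).

\begin{prop}[The main result of \cite{C1}]\label{upper}
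If $\uL$ is $0$-admissible, then $\ell(H)\le c_d^{pfh}(H,\mathfrak e)$ for every $H\in C^\infty(S^1\times\Sp)$.
\end{prop}

This is the right-hand inequality in (\ref{eq:main}). The proof of Theorem \ref{main} in \cite{C2} quotes it from \cite{C1}, and so do we. It is the only relation between PFH and QHF that we assume.

\begin{remark}
In \cite{C2}, the class $e_{\uL}$ is described by counting index zero multisections over a disk with one strip-like end, rather than disks in the symmetric product. Both counts give the same class. Indeed, let $H$ be a $C^2$-small function with two nondegenerate critical points on each $L_i$, and put $\epsilon=d\max|H|$. A generator with $n$ minima, recapped by $m\in\mathbb Z$ disks, has action at least $m/(d+1)-\epsilon$. If it occurs in either count, then the index gives $n=2m$, and the energy estimate bounds its action by $\epsilon$. For small $\epsilon$ this forces $m=n=0$. Since a unit is nonzero, both counts give the single generator formed by the $d$ maxima.
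\end{remark}

\subsubsection{Coefficients}
Our chains are finite sums, whereas \cite{C2} uses Novikov completions. This does not affect the spectral invariants at the units. The PFH and QHF complexes are both graded by the index and finite dimensional in each degree, and each unit is represented by a cycle $z_0$ of a single degree $k$. If $z=z_0+\partial y$ in the completion, then the degree $k$ part $z_k=z_0+\partial y_{k+1}$ represents the unit in the uncompleted complex, and its action is at most that of $z$.

\subsection{Main results}\label{results}
Theorem \ref{main} will follow from a statement about PFH alone.

\begin{thm}\label{duality}
For every $H\in C^\infty(S^1\times\Sp)$ and every $k\equiv d\pmod 2$,
$$c_{d,k}(H)=-c_{d,-k}(\bar H).$$
\end{thm}

The same argument recovers another result of \cite{C2}.

\begin{thm}\label{qm}
The function $\mu_d^{pfh}(\cdot,\mathfrak e)$ is a homogeneous quasimorphism on $Ham(\Sp,\omega)$, of defect at most $2$.
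\end{thm}

\paragraph{Related results.} Duality formulas of this type go back, in Hamiltonian Floer theory, to work including that of M. Entov and L. Polterovich (Lemma 2.2 of \cite{EP}), whose linear algebra we follow. M. Usher \cite{U} treats general Floer--Novikov complexes. The pattern of our final estimate, with a Lagrangian invariant placed between two mutually dual Hamiltonian invariants, appears for cotangent bundles in the work of A. Monzner, N. Vichery and F. Zapolsky \cite{MVZ}.

Time reversal of the PFH complex is also not new. Chen uses it in Section 6.5 of \cite{C2}, after Theorem \ref{main} has been established, to give a second proof of Theorem \ref{qm}. There the dual of the unit is identified, by means of continuation maps, with a class produced by the open-closed morphism. What we add is the observation that on the sphere the duality needs neither ingredient, and that it can replace the open-closed morphism in the proof of Theorem \ref{main}. We do not reconstruct that morphism, nor the results of \cite{C2} in positive genus.

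\paragraph{Outline of the proof.} Reflecting both coordinates of the cylinder $\mathbb R\times S^1$ is holomorphic and exchanges its ends. It therefore transposes the PFH differential, and it changes the signs of the action and the degree. This gives Theorem \ref{duality}. The unit $\mathfrak e$ has degree $d$, so Proposition \ref{upper} for $\bar H$, together with subadditivity, yields $c_{d,-d}(H)\le\ell(H)$. One application of $U$ and one change of anchor then give $c_{d,d}(H)-1\le c_{d,-d}(H)$.

\section{Time reversal on PFH}\label{reversal}
In this section $H$ is nondegenerate. Define involutions
$$\rho:Y\to Y,\quad \rho(t,x)=(-t,x),\qquad\quad \iota:\mathbb R\times Y\to\mathbb R\times Y,\quad \iota(s,t,x)=(-s,-t,x).$$
Both act as the identity on $\xi=T\Sp$. Directly from the definitions,
\begin{equation}\label{eq:rho}
\rho^*\omega_{\bar H}=\omega_H,\qquad \rho_*R_H=-R_{\bar H},\qquad \rho_*\gamma_0=-\gamma_0 .
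\end{equation}

If $\gamma(t)=(t,x(t))$ is a periodic orbit of $R_H$, then $\bar\gamma(t)=(t,x(-t))$ is a periodic orbit of $R_{\bar H}$ with the same period, and $\bar\gamma=-\rho_*\gamma$ as a cycle. The two linearized return maps are inverse to each other. Hence $\bar H$ is nondegenerate, and $\bar\gamma$ is hyperbolic exactly when $\gamma$ is. For an anchored generator $a=(\alpha,Z)$ of $H$, put
$$\bar a=(\bar\alpha,\bar Z),\qquad \bar\alpha=\{(\bar\alpha_i,m_i)\},\qquad \bar Z=-\rho_*Z .$$
By (\ref{eq:rho}), $\partial\bar Z=\sum m_i\bar\alpha_i-\gamma_0$. Thus $a\mapsto\bar a$ is a bijection from the anchored generators of $H$ to those of $\bar H$.

\begin{lemma}\label{signs}
We have $\Ac_{\bar H}(\bar a)=-\Ac_H(a)$ and $\gr(\bar a)=-\gr(a)$.
\end{lemma}

\begin{proof}
By (\ref{eq:rho}), $\int_{\bar Z}\omega_{\bar H}=-\int_Z\omega_H$. The second term of (\ref{eq:action}) changes sign by the definition of $\bar H$. This proves the first identity.

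For the second, transport $\tau$ by $\rho$ to a trivialization $\bar\tau$, which is again constant along $\gamma_0$. We check that each term of (\ref{eq:gr}) changes sign.
\begin{itemize}
\item The number $c_{\bar\tau}(\bar Z)$ counts the zeros of the same section of the same oriented bundle as $c_\tau(Z)$, over the same surface with the opposite orientation. So $c_{\bar\tau}(\bar Z)=-c_\tau(Z)$.

\item Let $S,S'\subset[-1,1]\times Y$ compute $Q_\tau(Z)$. Their images under $\operatorname{Id}\times\rho$, each with its orientation reversed, compute $Q_{\bar\tau}(\bar Z)$. Reversing both surfaces does not affect the sign of an intersection, while $\operatorname{Id}\times\rho$ reverses the ambient orientation. So every interior intersection changes sign. In the trivialization $\tau$, a linking number is the total winding of the differences $\zeta(t)-\zeta'(t)$, where $\zeta$ and $\zeta'$ run over the strands of the two braids. The new strands are $\zeta(-t)$ and $\zeta'(-t)$, so the linking numbers change sign too. Hence $Q_{\bar\tau}(\bar Z)=-Q_\tau(Z)$.

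\item The linearized flow along $\bar\alpha_i$ is the one along $\alpha_i$ run backwards. This replaces $\theta$ by $-\theta$ in the elliptic case and $n$ by $-n$ in the hyperbolic case. By nondegeneracy $p\theta\notin\mathbb Z$, so $2\lfloor-p\theta\rfloor+1=-(2\lfloor p\theta\rfloor+1)$. In both cases $CZ_{\bar\tau}(\bar\alpha_i^p)=-CZ_\tau(\alpha_i^p)$.\qedhere
\end{itemize}
\end{proof}

By Lemma \ref{signs}, we may identify $C_{-k}(\bar H)$ with the dual space of $C_k(H)$, by declaring $\{\bar a\}$ to be the basis dual to $\{a\}$.

\begin{lemma}\label{transpose}
The almost complex structures can be chosen so that, under this identification, the differential of $C_*(\bar H)$ is the transpose of the differential of $C_*(H)$.
\end{lemma}

\begin{proof}
Let $J$ be admissible for $H$, and put $\bar J=\iota_*\circ J\circ\iota_*^{-1}$. Then $\bar J$ is $\mathbb R$-invariant and restricts to an $\omega$-compatible structure on $\xi$. Moreover, (\ref{eq:rho}) gives
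$$\bar J\partial_s=-\iota_*J\partial_s=-\rho_*R_H=R_{\bar H}.$$
So $J\mapsto\bar J$ is a homeomorphism between the spaces of admissible structures for $H$ and for $\bar H$. Two residual sets intersect, so we can choose $J$ such that both differentials are defined.

Let $a=(\alpha,Z)$ and $b=(\beta,Z')$ satisfy $\gr(a)-\gr(b)=1$. By Lemma \ref{signs}, this is equivalent to $\gr(\bar b)-\gr(\bar a)=1$. A map $u$ is $J$-holomorphic if and only if $\iota\circ u$ is $\bar J$-holomorphic. A positive end of $u$ at $\gamma$ becomes a negative end of $\iota\circ u$ at $\bar\gamma$, and a negative end becomes a positive end. Therefore $\iota$ maps the currents from $\alpha$ to $\beta$ in the class $Z-Z'$ bijectively onto the currents from $\bar\beta$ to $\bar\alpha$ in the class
$$\rho_*(Z-Z')=\bar Z'-\bar Z .$$
This bijection takes translates to translates. Hence $\langle\partial a,b\rangle=\langle\partial\bar b,\bar a\rangle$.
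\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorem \ref{duality}}
Nondegenerate Hamiltonians are dense, so by Proposition \ref{pfh}(3) we may assume that $H$ is nondegenerate. Choose the almost complex structures as in Lemma \ref{transpose}. Then the cycles of $C_{-k}(\bar H)$ are the cocycles of $C_*(H)$ in degree $k$, and its boundaries are the coboundaries. Let $c=c_{d,k}(H)$, and let $z\in C_k(H)$ be a non-exact cycle of action $c$.

Suppose that $w\in C_{-k}(\bar H)$ is any non-exact cycle. The homology and cohomology of $C_*(H)$ in degree $k$ are one dimensional and dual to each other, so $w(z)=1$. Thus there is a generator $a$ occurring in $z$ such that $\bar a$ occurs in $w$. By Lemma \ref{signs},
$$\Ac_{\bar H}(w)\ge\Ac_{\bar H}(\bar a)=-\Ac_H(a)\ge-c .$$
This shows that $c_{d,-k}(\bar H)\ge-c$.

Conversely, let $V\subset C_k(H)$ be spanned by the boundaries and by the generators of action less than $c$. Then $z\notin V$, since otherwise $z$ would be homologous to a cycle of action less than $c$. Choose a linear functional $w$ on $C_k(H)$ with $w|_V=0$ and $w(z)=1$. It is a cocycle because it vanishes on boundaries, and it is not a coboundary because it is nonzero on the cycle $z$. If $\bar a$ occurs in $w$, then $w(a)\ne0$, so $\Ac_H(a)\ge c$ and $\Ac_{\bar H}(\bar a)\le-c$. Hence $c_{d,-k}(\bar H)\le\Ac_{\bar H}(w)\le-c$. \qed

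\subsection{Comparing PFH and HF spectral invariants}
We first record three simple properties of the numbers $c_{d,k}$. They are known (see \cite{CHS2,EH,C2}), and we include the proofs.

\begin{lemma}\label{basic}
For every $H$ and every $k\equiv d\pmod2$,
$$c_{d,k-2}(H)\le c_{d,k}(H),\qquad c_{d,k-2d-2}(H)=c_{d,k}(H)-1,\qquad c_d^{pfh}(H,\mathfrak e)=c_{d,d}(H).$$
\end{lemma}

\begin{proof}
By continuity we may assume that $H$ is nondegenerate. The $U$ map takes non-exact cycles to non-exact cycles by Proposition \ref{pfh}(2), and it does not increase the action. This gives the first relation. The map $(\alpha,Z)\mapsto(\alpha,Z-[\Sp])$ is an automorphism of the complex, so the second follows from (\ref{eq:recap}).

For the third, it suffices by Proposition \ref{pfh}(1) to show that each generator $(\alpha,Z)$ in the description of $\mathfrak e$ has degree $d$. Take $\tau$ constant along the constant orbits. Since $T\Sp$ is trivial along a path, $c_\tau(Z)=0$. Two generic systems of arcs in the three-manifold $[-1,1]\times\Sp$ have disjoint interiors. Their products with $S^1$ represent $Z$, have disjoint interiors, and trace out constant braids. So $Q_\tau(Z)=0$. Finally, at a maximum of a small Morse function the linearized flow has a small positive rotation number. Each of the $d$ Conley--Zehnder terms in (\ref{eq:gr}) is therefore $1$.
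\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that
\begin{equation}\label{eq:nonneg}
\ell(H)+\ell(\bar H)\ge0 .
\end{equation}
By Proposition \ref{link}, adding a function of $t$ to $H$ does not change the left side, so we may assume that $H$ is mean-normalized. Let $g\in\widetilde{Ham}(\Sp,\omega)$ be the class of its flow. The flow of $\bar H$ is $\varphi_H^{1-t}\circ(\varphi_H^1)^{-1}$, which represents $g^{-1}$. Then $0=\ell(gg^{-1})\le\ell(g)+\ell(g^{-1})$, proving the claim.

Now for any $H$ we have
\begin{equation}\label{eq:chain}
\begin{aligned}
c_d^{pfh}(H,\mathfrak e)-1=c_{d,-d-2}(H)&\le c_{d,-d}(H)&&\text{by Lemma \ref{basic}}\\
&=-c_d^{pfh}(\bar H,\mathfrak e)&&\text{by Theorem \ref{duality} and Lemma \ref{basic}}\\
&\le-\ell(\bar H)&&\text{by Proposition \ref{upper} for }\bar H\\
&\le\ell(H)&&\text{by (\ref{eq:nonneg})}\\
&\le c_d^{pfh}(H,\mathfrak e)&&\text{by Proposition \ref{upper} for }H.
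\end{aligned}
\end{equation}
Since $\ell(H)=c_{\uL}(H,e_{\uL})$, this proves (\ref{eq:main}).

Let $\tilde\varphi$ be a lift of $\varphi\in Ham(\Sp,\omega)$. After reparametrizing time, $\tilde\varphi^n$ is generated by a mean-normalized Hamiltonian that vanishes near $t=0,1$, and is therefore periodic. Apply (\ref{eq:main}) to it, divide by $n$ and let $n\to\infty$. We obtain $\mu_{\uL}(\varphi,e_{\uL})=\mu_d^{pfh}(\varphi,\mathfrak e)$. The other equality in (\ref{eq:hom}) follows from (\ref{eq:ell}). The last assertion holds because $c_d^{pfh}(\cdot,\mathfrak e)=c_{d,d}$ does not involve the link.
\end{proof}

\subsection{Quasimorphisms}
\begin{proof}[Proof of Theorem \ref{qm}]
Fix a $0$-admissible link with $d$ components. By (\ref{eq:chain}), the numbers $-\ell(\bar H)\le\ell(H)$ lie in an interval of length one. Thus every $g\in\widetilde{Ham}(\Sp,\omega)$ satisfies
\begin{equation}\label{eq:norm}
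0\le\ell(g)+\ell(g^{-1})\le1 .
\end{equation}
Together with $\ell(h)\le\ell(g^{-1})+\ell(gh)$, this gives
$$\ell(g)+\ell(h)-1\le\ell(gh)\le\ell(g)+\ell(h).$$
By subadditivity the limit $\mu(g)=\lim_{n\to\infty}\ell(g^n)/n$ exists, and iterating the last display gives $\ell(g)-1\le\mu(g)\le\ell(g)$. It follows that
$$|\mu(gh)-\mu(g)-\mu(h)|\le2 .$$
The identity $\mu(g^n)=n\mu(g)$ is clear for $n\ge0$, and (\ref{eq:norm}) extends it to $n<0$. By Theorem \ref{main}, $\mu(\tilde\varphi)=\mu_d^{pfh}(\varphi,\mathfrak e)$ for any lift $\tilde\varphi$ of $\varphi$, which completes the proof.
\end{proof}

\end{document}
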